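# Maximal symmetry rank for Alexandrov spaces without orientations or slices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We give a new proof of the classification theorem of Harvey and Searle [HS, Theorem D].

**Theorem.** *Let $X$ be a compact $n$-dimensional Alexandrov space with $\operatorname{curv}\ge1$, possibly with boundary. Let a $k$-dimensional torus $G$ act on $X$ isometrically and almost effectively. Then $k\le\lfloor\frac{n+1}2\rfloor$. If equality holds, then either*

1. *$X\cong S^n/H$, where $H$ is a finite subgroup of the centralizer of the maximal torus of $O(n+1)$; or*
2. *$n$ is even and $X\cong S^{n+1}/H$, where $H$ is a rank one subgroup of the maximal torus of $O(n+2)$.*

*In both cases the homeomorphism identifies the action, modulo its kernel, with the action induced by the maximal torus.*

**Previous work.** Grove and Searle [GS] proved the Riemannian case, up to diffeomorphism. Nienhaus and Wulle [NW] obtained an equivariant diffeomorphism classification for Riemannian orbifolds. For Alexandrov spaces, the only proof I know is that of [HS]. It rests on two theories developed there.

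- Orbits of dimension at most one come from orientation theory, a curvature bound for ramified orientable double covers, and Petrunin's Synge theorem [Pt1].
- The homeomorphism comes from a slice theorem and the resulting classification of fixed-point homogeneous spaces. The slice theorem uses a strengthened relative version of Perelman's stability theorem, two blow-up constructions, extremal subsets, and Palais's covering homotopy theorem.

**What is new.** The statement is unchanged, but the proof invokes none of the tools just listed. Two direct arguments replace them.

- A second variation argument finds an orbit of dimension at most one, with no reference to orientation or to the parity of $n$ (§3).
- The distances to $k$ fixed sets of circles, together with the radius, give explicit coordinates on the cone over $X/G$ (§§4–5). The isotropy groups and the linear model are read off from these coordinates (§§6–7).

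The general slice and covering theorems of [HS] are bypassed, not reproved.

**Borrowed ideas.** The induction on normal cones and the use of souls go back to [GS]. Section 3 adapts Petrunin's construction of parallel transport from noncontracting maps [Pt1] to a Cheeger deformation. Section 5 is modelled on Perelman's regular maps [Pe2]. Distances to boundary faces were used by Wilking [Wi] and Wörner [Wö]. Rebuilding a torus action from a section is familiar from [DJ].

## 2. Background

Alexandrov spaces are complete and finite-dimensional. A space with $\operatorname{curv}\ge1$ has diameter at most $\pi$, and is connected unless it consists of two points. A *segment* is a shortest path, and concavity always means concavity along segments. Distances are written $|xy|$ or $|x,y|$.

We freely use hinge comparison, first variation, tangent cones, quotients, the splitting theorem and Gromov compactness [AKP, BGP].

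A *cone* is a Euclidean cone with $\operatorname{curv}\ge0$ and apex $o$. Actions on cones fix $o$. Along segments, $|x|=|ox|$ is convex and $|x|^2$ is strictly convex. Every cone splits canonically into its *Euclidean factor* and a cone without lines.

We use four further standard facts.

**(F1) Gradient curves** [AKP]. A locally Lipschitz semiconcave function $f$ has a gradient, with $d_pf\le\langle\nabla_pf,\cdot\rangle$, and a unique gradient curve from each point $p$. Unless $d_pf\le0$, the function increases at once along this curve. By uniqueness, an isometry preserving $f$ and $p$ fixes the curve.

**(F2) Gradient exponential** [Pt2, §3]. If $\operatorname{curv}\ge1$, there are maps $\exp_p$, commuting with isometries, with the following property. For $|v|,|pz|<\pi/2$, the distance $|\exp_pv,z|$ is at most the third side of the spherical hinge formed by $v$ and $\log_pz$. In particular, it is at most $|v,\log_pz|$.

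**(F3) Boundary** [Pe1; Pt2, §3; KLP]. We have $p\in\partial Y$ if and only if $T_pY$ has boundary. A product $\mathbb R^j\times K$ has boundary if and only if $K$ does. If $\operatorname{curv}Y\ge0$ and $\partial Y\neq\emptyset$, then $\operatorname{dist}_{\partial Y}$ is concave and the double of $Y$ has $\operatorname{curv}\ge0$.

**(F4) Generic points** [BGP, §§10, 12; Pe2]. In dimension $d$, outside a set of Hausdorff dimension at most $d-2$, the tangent cone is $\mathbb R^d$ or a half-space. Each such point has a neighbourhood pointed homeomorphic to its tangent cone.

The usual proofs of (F3) use Perelman's conical neighbourhood theorem. That theorem and (F1)–(F3) are also inputs to [HS].

Limits as $\varepsilon\to0$ are taken along a fixed free ultrafilter on $\{1/j:j\in\mathbb N\}$. Thus $(\varepsilon^{-1}Y,p)\to T_pY$, and in the setting of (F2) we have $\exp_p(\varepsilon v)\to v$.

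The splitting in the next lemma is known [GGS]. We include a proof because we also need the translations.

**Lemma 1.** *Let a compact abelian Lie group $G$ act isometrically on an Alexandrov space $Y$, and let $p\in Y$. There is a linear map $V\mapsto V(p)$ from $\mathfrak g$ to the Euclidean factor of $T_pY$, with*
$$|V(p)|=\sup_{s>0}|p,e^{sV}p|/s,$$
*such that $e^{\varepsilon V_\varepsilon}$ converges to translation by $V(p)$ whenever $V_\varepsilon\to V$. Moreover, with $r=\dim Gp$,*
$$T_pY=\mathbb R^r\times K,\qquad T_p(Y/G)=K/G_p.$$
*The group $G_p$ fixes $\mathbb R^r$. It acts effectively on $K$ if $G$ acts effectively on $Y$.*

*Proof.* Put $h_s=e^{sV}$. By subadditivity, $|p,h_sp|/s$ tends to its supremum as $s\downarrow0$. We first show that this is finite.

Assume $p$ is not fixed. Choose $s_j\downarrow0$ so that the directions from $p$ to $h_{s_j}p$ converge. Choose $q$ joined to $p$ by a unique segment, making an angle less than $\pi/4$ with the limit direction. For some $t_0>0$, all $t\in[0,t_0]$ and all large $j$, comparison at $p$ with the point $h_{-t}q$ gives
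$$|q,h_{t+s_j}p|\le|q,h_tp|-\tfrac12|p,h_{s_j}p|.$$
Summing over $t=0,s_j,2s_j,\dots$ bounds $|p,h_{s_j}p|/s_j$. Hence all orbit maps are Lipschitz.

So $e^{\varepsilon V_\varepsilon}$ converges to an isometry $\alpha$ of $T_pY$. By the canonical splitting, $\alpha$ is a translation composed with an isometry $R$ fixing $o$. Let $\xi$ be the direction of a unique segment $pq$. The function $\operatorname{dist}_q$ has differential $-\langle\xi,\cdot\rangle$, and $e^{\varepsilon V_\varepsilon}$ changes it by $O(\varepsilon)$, uniformly on $Y$. Thus $\langle\xi,\alpha v\rangle-\langle\xi,v\rangle$ is bounded in $v$, which forces $R\xi=\xi$. Such $\xi$ are dense, so $\alpha$ is a translation. Its vector is additive and Lipschitz in $V$, hence linear.

For small $V$ in a complement of $\mathfrak g_p$, subadditivity gives $|p,e^Vp|\ge\text{const}\cdot|V|$. So elements moving $p$ by $O(\varepsilon)$ lie in $e^{O(\varepsilon)}G_p$. The limit group is therefore $\mathbb R^r\times G_p$, which gives both splittings. It is abelian, so $G_p$ fixes $\mathbb R^r$. Finally, an isometry acting trivially on $T_pY$ fixes every segment from $p$. ∎

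## 3. Small orbits and the rank bound

The Riemannian version of the next proposition is due to Rong; see [FR, Theorem 4.7].

**Proposition 2.** *Let a circle $S=\{h_s\}$ act isometrically, without fixed points, on a connected space $X$ with $\operatorname{curv}\ge1$. Let $g$ be an isometry that commutes with $S$ and moves some point by less than $1$. Then $g$ preserves an $S$-orbit.*

We will construct a holonomy map along an axis of $g$, depending on a small parameter $c$. Positive curvature keeps its eigenvalues away from $1$, whereas the circle supplies an almost fixed vector.

*Proof.* Write $d$ for the distance in $X/S$, and suppose $L=\min_y d(y,gy)>0$. Then $L<1$. After replacing $g$ by some $gh_s$, we have $L=|x,gx|$ for some $x$.

Extend a unit-speed segment from $x$ to $gx$ by $\gamma(t+L)=g\gamma(t)$. By minimality, every arc of $\gamma$ of length $L$ projects to a segment in $X/S$. Hence $T_{\gamma(t)}X=\mathbb R\gamma'\times K_t$. By (F2),
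$$|\exp_{\gamma(t)}(\varepsilon v),\gamma(t')|^2\le(t-t')^2+\varepsilon^2|v|^2\qquad(v\in K_t,\ |t-t'|\le L).\tag{1}$$

Let $w_t$ be the translation vector of $h_s$ at $\gamma(t)$ from Lemma 1. It lies in $K_t$ by first variation. Its length has a positive lower bound, since $X$ is compact and $S$ has no fixed point. For $0<c<1$, put
$$H_t=\{(u,\rho)\in K_t\times\mathbb R:\ \langle u,w_t\rangle+c\rho=0\}.$$
Then $K_t\times\mathbb R$ is the metric product of $H_t$ and the line spanned by $(w_t,c)$. We identify $H_L$ with $H_0$ using $g$.

Let $N$ be large and even, and put $\tau=L/N$. The letter $A$ denotes constants independent of $c$, $N$, $\varepsilon$ and the vectors involved.

**Step 1: transport over a short arc.** Put $b=\gamma(t)$. Given $U=(v,\rho)\in H_{t+\tau}$, let $z=\exp_{\gamma(t+\tau)}(\varepsilon v)$. Choose $s_\varepsilon$ minimizing
$$s\mapsto|b,h_{\varepsilon s}z|^2+\varepsilon^2(\rho+cs)^2.$$
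Put $z'=h_{\varepsilon s_\varepsilon}z$ and write $\log_bz'=(a,\varepsilon u_\varepsilon)$.

Compare with $s=0$, using the spherical hinge in (F2) and $\tau\cot\tau\le1-\tau^2/3$. This gives
$$|bz'|^2+\varepsilon^2(\rho+cs_\varepsilon)^2\le\tau^2+\varepsilon^2\big(|U|^2-\tfrac{\tau^2}3|v|^2\big)+o(\varepsilon^2).\tag{2}$$

By (1), $d(z',\gamma(t+2\tau))\le\tau+O(\varepsilon^2)$. Therefore
$$|bz'|\ge\tau-O(\varepsilon^2),\qquad|\gamma(t-\tau),z'|\ge2\tau-O(\varepsilon^2).$$
The first inequality and (2) show that $s_\varepsilon$ is bounded. Comparison gives $|\gamma(t-\tau),z'|^2\le|bz'|^2+2a\tau+\tau^2$. So the second inequality shows that $a=\tau+O(\varepsilon^2)$, and hence that $u_\varepsilon$ is bounded.

Let $s$ and $u$ be the limits of $s_\varepsilon$ and $u_\varepsilon$, and define
$$PU=(u,\rho+cs).$$
Varying $s_\varepsilon$ amounts to moving $b$ along its orbit. First variation at the minimum gives $\langle u_\varepsilon,w_t\rangle+c(\rho+cs_\varepsilon)=0$. Thus $P$ maps $H_{t+\tau}$ to $H_t$.

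In the blow-up at $\gamma(t+\tau)$, the points $z'$ converge to $v+sw_{t+\tau}$. Since $\log_b$ is noncontracting, any two inputs satisfy
$$|PU,P\tilde U|^2\ge|U,\tilde U|^2+(s-\tilde s)^2\big(|w_{t+\tau}|^2+c^2\big).$$
So $P$ is noncontracting. For $\tilde U=0$ we have $\tilde s=0$ and $P\tilde U=0$, whence
$$s^2\le A\big(|PU|^2-|U|^2\big).\tag{3}$$

Finally, (F2) gives $|\exp_b(\varepsilon u),z'|^2\le a^2+o(\varepsilon^2)$, where $a^2=|bz'|^2-\varepsilon^2|u_\varepsilon|^2$. With (2), this yields
$$d(\exp_b(\varepsilon u),z)\le\tau-\varepsilon^2\Big(\frac{|PU|^2-|U|^2}{2\tau}+\frac\tau6|v|^2\Big)+o(\varepsilon^2).\tag{4}$$

**Step 2: one period.** Start with $U_N=U=(u,\rho)\ne0$ in $H_L$. Define $U_j=(u_j,\rho_j)=PU_{j+1}\in H_{j\tau}$, and put $\Pi_NU=U_0$. By (3), $|U|\le|U_j|\le|U_0|$.

Let $y_j=\exp_{\gamma(j\tau)}(\varepsilon u_j)$. Then $y_N=gz$, where now $z=\exp_x(\varepsilon u)$. We must account for the gap between $y_0$ and $z$.

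Put $p=\gamma(-L/4)$ and $q=y_{N/2}$. Inequalities (1) and (4) give
$$d(p,y_0)+d(y_0,q)-d(p,q)\le A\varepsilon^2|U_0|^2.$$
Here we bounded $d(p,q)$ below by $L-d(q,\gamma(3L/4))$. So the angle $py_0q$ in $X/S$ is at least $\pi-A\varepsilon|U_0|$. The three angles at $y_0$ between $p$, $q$ and $z$ sum to at most $2\pi$. Hinge comparison therefore gives
$$d(z,p)+d(z,q)\le d(y_0,p)+d(y_0,q)+A\varepsilon|U_0|\,d(y_0,z).\tag{5}$$

For $v\in K_0$, put
$$B(v)=\lim\varepsilon^{-2}\big(d(p,\exp_x\varepsilon v)-L/4\big).$$
By (1) with $t'=\pm L/4$, we have $|B(v)|\le A|v|^2$. Inserting (4) and (5) into $L\le d(z,q)+d(q,gz)$, we obtain
$$\frac{|U_0|^2-|U|^2}{2\tau}+\frac\tau6\sum_{j=1}^N|u_j|^2\le B(u_0)-B(u)+A|U_0|\,|U_0,U|.\tag{6}$$

The right side is at most $A|U_0|^2$. So for large $N$,
$$0\le|U_0|^2-|U|^2\le A\tau|U|^2.\tag{7}$$
Each step changes $\rho_j$ by $cs$. By (3), (7) and Cauchy–Schwarz,
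$$|\rho_j-\rho|\le Ac\sqrt{L-j\tau}\,|U|,\qquad\text{hence}\qquad|u_j|^2\ge|u|^2-Ac\sqrt{L-j\tau}\,|U|^2.\tag{8}$$

**Step 3: the holonomy.** Let $\Pi:H_0\to H_0$ be a pointwise ultralimit of the $\Pi_N$ as $N\to\infty$. It is noncontracting, and it preserves norms by (7). A noncontracting self-map of a compact metric space is a surjective isometry. Applying this to balls shows that $\Pi$ is an isometry of $H_0$.

If $W_N\to W$, then $\Pi_NW_N\to\Pi W$. Indeed, the limit equals $\Pi W'$ for some $W'$, and noncontraction forces $W'=W$.

Take a unit vector $U$ and write $\Pi^iU=(u^i,\rho^i)$. Average (6) over the starting vectors $\Pi_N^iU$, $0\le i<M$. The terms $B$ telescope. Using (8) and letting $N\to\infty$, we get
$$\frac1M\sum_{i<M}\int_0^L\max\{0,|u^i|^2-Ac\sqrt t\}\,dt\le\frac AM+A|U,\Pi U|.\tag{9}$$
If $\Pi U=U$, then letting $M\to\infty$ gives $u^0=0$. The equation defining $H_0$ then gives $\rho^0=0$, which is absurd. So $\Pi$ fixes no unit vector.

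The map $\Pi$ acts orthogonally on the Euclidean factor $E$ of $H_0$, which contains $(-cw_0/|w_0|^2,1)$. For small $c$, the linear functional $\rho$ on $E$ therefore has norm at least $1/2$. By (8), $\|\rho\circ\Pi-\rho\|\le Ac$. Thus $\Pi|_E$ has an eigenvalue within $Ac$ of $1$.

This eigenvalue is not $1$, so $\Pi$ rotates a plane through an angle $\theta$ with $0<\theta\le Ac$. For a unit vector $U$ in that plane, the limiting mean of $(\rho^i)^2$ is at most $1/2$. The limiting mean of $|u^i|^2$ is therefore at least $1/2$. Now (9) gives $L/2\le Ac$, which is false for small $c$. ∎

For a torus acting on a cone $C$ and a point $p\ne o$, Lemma 1 and the radial line give
$$T_pC=\mathbb R^{1+r}\times K_p,\qquad r=\dim Gp.$$

**Corollary 3.** *A torus $G$ acting isometrically on a connected space with $\operatorname{curv}\ge1$ has an orbit of dimension at most one. If a $k$-torus acts effectively and isometrically on an $m$-dimensional cone, then $2k\le m$.*

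*Proof.* Suppose all orbits have dimension at least two, and let $S\subset G$ be a circle. The groups $SG_y$ are proper closed subgroups, and $G$ has only countably many closed subgroups. So some $g$ near the identity lies in none of them, and hence preserves no $S$-orbit. By Proposition 2, $S$ has a fixed point.

Now take circles converging to $G$ in the Hausdorff sense. Their fixed points subconverge to a fixed point of $G$, a contradiction.

The second claim is trivial for $m\le1$. Otherwise choose $p\neq o$ with $r=\dim Gp\le1$. Induction, applied to the identity component $G_p^0$ acting on $K_p$, gives $2(k-r)\le m-1-r$. Hence $2k\le m$. ∎

Divide $G$ by the kernel of its action, and let $C$ be the cone over $X$, of dimension $m=n+1$. Corollary 3 gives the rank bound. The case $n=0$ is trivial, so from now on
$$k\ge1,\qquad m\in\{2k,2k+1\},\qquad Q=C/G.$$

Segments do not branch, so a nontrivial isometry has a nowhere dense fixed set. By Baire's theorem, applied to the torsion elements of $G$, the *free* points (those with trivial isotropy) are dense. By Lemma 1, $\dim Q=m-k$.

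## 4. Concave distance functions

Suppose a cone $Y$ has boundary. The convex set $\{\operatorname{dist}_{\partial Y}\ge1\}$ has a unique point nearest to $o$, which we call the *soul*. It is fixed by every isometry fixing $o$.

**Lemma 4.** *If a $k$-torus $G$ acts effectively on a cone $C$ of dimension $m\le2k+1$, then $G$ is generated by circles $S$ with $\partial(C/S)\ne\emptyset$.*

*Proof.* Let $X$ be the unit sphere of $C$. The case $k=0$ is vacuous.

If $k=1$, then $X/G$ is a point, an interval or a circle. In the first two cases $C/G$ has boundary. In the last, $\dim X=2$ and the covering $\mathbb R\to X/G$ pulls back to a connected noncompact covering of $X$. This contradicts the diameter bound for $\operatorname{curv}\ge1$.

For $k\ge2$, use induction on $m$. If $p\neq o$ has an orbit of dimension at most one, then the action of $G_p^0$ on $K_p$ satisfies the hypothesis. So $G_p^0$ is generated by circles $S$ for which $K_p/S$ has boundary. For these circles, $p\in\partial(C/S)$.

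Corollary 3 provides such a point $p$, and hence one such circle $S$. The soul of $C/S$ lifts to a point $p'$ with $Gp'=Sp'$. Thus $G=SG_{p'}^0$, and the preceding paragraph applies to $p'$. ∎

**Lemma 5.** *There are circles $S_1,\dots,S_k$ generating $G$, and $G$-invariant closed subcones $F_i\subset\operatorname{Fix}(S_i)$, such that $f_i=\operatorname{dist}_{F_i}$ is concave on $C/S_i$.*

*Proof.* Call a $G$-cone *mirrored* if its quotient by some finite subgroup has boundary. We make three observations.

(a) If $Y/\Gamma$ has no boundary for any finite subgroup $\Gamma$ of a circle $S$, then $\partial(Y/S)$ consists of $S$-fixed points. Indeed, at a point $q$ with finite isotropy group $\Gamma\subset S$, Lemma 1 gives $T_q(Y/\Gamma)=\mathbb R\times T_q(Y/S)$.

(b) A mirrored cone has a $G$-fixed point other than $o$. Indeed, a lift of the soul has a finite connected orbit.

(c) If $p\ne o$ is a $G$-fixed point of $C$, then $p\notin\partial(C/\Gamma)$ for every finite $\Gamma\subset G$. Otherwise $K_p$ is mirrored. By (b) and Lemma 1, $G$ then acts effectively on a cone of dimension $m-2<2k$, contradicting Corollary 3.

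If $C$ has a $G$-fixed point $p\ne o$, choose the $S_i$ by applying Lemma 4 to $K_p$, so that $p\in\partial(C/S_i)$. Otherwise choose them by applying Lemma 4 to $C$.

If the hypothesis of (a) holds for $C$ and $S_i$, let $F_i$ be the preimage of $\partial(C/S_i)$ and use (F3).

Otherwise $C/\Gamma$ has boundary for some finite $\Gamma\subset S_i$, and $p$ exists by (b). Let $D$ be the double of $C/\Gamma$. It is not mirrored. For the soul of a finite quotient of $D$ would be fixed by $G$ and by the reflection, giving a nonzero $G$-fixed point on $\partial(C/\Gamma)$, contrary to (c).

The space $D/S_i$ has boundary, since by (c) it agrees with $C/S_i$ near $p$. The distance to this boundary is concave and reflection invariant, so it descends to $C/S_i$. Let $F_i$ be its zero set in $C$. By (a) and the connectedness of $S_i$, this set is fixed by $S_i$. ∎

Segments lift from quotients, so $f_i$ is also concave on every further quotient, including $Q$. We use the same letters for the images of points and sets in quotients.

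**Lemma 6.** *For each $x\in Q$ and each $i$, there is a shortest segment from $x$ to $F_i$ along which every $f_j$ with $j\ne i$ is nondecreasing.*

*Proof.* By passing to limits, we may assume that $x$ is free. Work in $C/S_i$. Let $q\in F_i$ be nearest to $x$, and let $\nu$ be the direction of a segment from $q$ to $x$.

The function $f_i$ is $1$-Lipschitz and $d_qf_i(\nu)=1$, so $\nu=\nabla_qf_i$. Hence $G_q$ fixes this segment, and $G_q\subset S_iG_x=S_i$. In particular, $q\notin F_j$.

Let $\xi$ be the direction of a shortest segment from $q$ to $F_j$. Then
$$d_qf_j(\nu)\le-\langle\xi,\nu\rangle\le-d_qf_i(\xi)\le0.$$
The segment $qx$ projects to a segment in $Q$, along which $f_j$ is concave. So $f_j$ is nonincreasing from $q$ to $x$. ∎

## 5. Coordinates on the orbit space

We need a version of a standard dimension count; compare [Pe2].

**Lemma 7.** *Let $\operatorname{curv}\Sigma\ge1$ and $r\ge1$. Suppose $\xi_1,\dots,\xi_r,\eta,\zeta\in\Sigma$ have pairwise distances at least $\pi/2$, and $|\zeta\xi_i|>\pi/2$ for all $i$. Then $\dim\Sigma\ge r$.*

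*Proof.* For $r=1$ there are three distinct points, so $\dim\Sigma\ge1$.

Let $r\ge2$. None of the points is at distance $\pi$ from $\xi_r$. Otherwise all the remaining points would be at distance exactly $\pi/2$ from both, violating a strict inequality. By spherical comparison, the directions from $\xi_r$ to the other points satisfy the hypothesis for $r-1$. Apply induction to the space of directions at $\xi_r$. ∎

On $Q$, put
$$f=(f_1,\dots,f_k),\qquad f_0(x)=-|x|,\qquad\Phi=(f_0,f).$$
All these functions are concave and homogeneous of degree one. Inequalities between vectors are meant coordinatewise, and $\mathbb R_+=[0,\infty)$.

At $x\ne o$, let $\xi_0$ be the outward radial direction. If $f_i(x)>0$, let $\xi_i$ be the direction of a segment from Lemma 6. First variation gives $d_xf_i\le-\langle\xi_i,\cdot\rangle$, with equality for $i=0$. In particular, $\langle\xi_i,\xi_0\rangle\le-f_i(x)/|x|<0$ for $i\geq1$. With Lemma 6, we obtain:

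> $(*)$ A short move in direction $\xi_i$ decreases none of the other functions among $f_0,\dots,f_k$. For $i\ge1$ it strictly decreases the norm. The $\xi_i$ make pairwise angles at least $\pi/2$.

For $b\in\mathbb R_+^k$, let $\mu(b)$ be the unique point of the nonempty closed convex set $\{f\ge b\}$ nearest to $o$. By $(*)$, no constraint can be slack there, so
$$f(\mu(b))=b.$$
By concavity, $\mu(b)$ is a limit of points with $f>b$. Hence $|\mu|$ is upper semicontinuous, and uniqueness then shows that $\mu$ is continuous. Thus $\mu$ is a homogeneous embedding with closed image
$$Z=\mu(\mathbb R_+^k).$$

**Lemma 8.** *Let $x_0\in Q\setminus Z$. Then $m=2k+1$. There are a closed ball $B$ about $x_0$, a point $z\notin B$ and $\delta>0$ such that, with $f_{k+1}=\operatorname{dist}_z$,*
$$\min_{0\le i\le k+1}\big(f_i(y)-f_i(x)\big)\le-\delta|xy|\qquad(x,y\in B).\tag{10}$$
*Moreover, $\Phi$ is a local homeomorphism from $Q\setminus Z$ to*
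$$\Omega=\{(t,b):b\in\mathbb R_+^k,\ t<-|\mu(b)|\}.$$

*Proof.* Take $z=\mu(b)$, with $b>f(x_0)$ close to $f(x_0)$. Then $\Phi(z)>\Phi(x_0)$. By concavity, there is $\delta_0>0$ such that
$$\langle\xi_i,\zeta\rangle\le-\delta_0\tag{11}$$
at every $x$ near $x_0$, for every direction $\zeta$ to $z$ and every $\xi_i$ defined at $x$.

At such a point with $f(x)>0$, Lemma 7 with $\eta=\xi_0$ gives $\dim Q\ge k+1$. So $m=2k+1$.

By density, it suffices to prove (10) when $f(x)>0$. If it fails for all $B$ and $\delta$, there are $x_j\ne y_j$ tending to $x_0$, with $f(x_j)>0$ and
$$f_i(y_j)-f_i(x_j)\ge-|x_jy_j|/j\qquad(0\le i\le k+1).$$
By concavity and comparison, the direction $\eta$ from $x_j$ to $y_j$ makes angles at least $\pi/2-o(1)$ with $\xi_0,\dots,\xi_k,\zeta$. A Gromov–Hausdorff limit of the $k$-dimensional spaces of directions then contradicts Lemma 7 with $r=k+1$. This proves (10).

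If $x,y\in B$ have $\Phi(x)=\Phi(y)$, order them so that $f_{k+1}(y)\ge f_{k+1}(x)$. Then (10) gives $x=y$. So $\Phi$ is locally injective.

To prove openness, take $a\in\Omega$ near $\Phi(x_0)$, and let $x_a$ maximize $f_{k+1}$ on $B\cap\{\Phi\ge a\}$. Each point of a segment $x_0z$, other than $x_0$, satisfies $\Phi\geq a$ once $a$ is close enough. Hence $x_a$ exists. For the same reason, any limit $y$ of the $x_a$ as $a\to\Phi(x_0)$ has $f_i(y)\ge f_i(x_0)$ for all $i\le k+1$. By (10), $x_a\to x_0$.

Suppose $f_i(x_a)>a_i$ for some $i\le k$. A short move along $\xi_i$ preserves the constraints by $(*)$, and increases $f_{k+1}$ by (11). This is impossible, so $\Phi(x_a)=a$. ∎

The map $\Phi:Q\setminus Z\to\Omega$ is proper, so it is a finite covering. The base is contractible, so the covering consists of $\ell\ge0$ copies of $\Omega$.

Let $J$ be the union of $\ell$ half-lines joined at $0$, one for each sheet, with $J=\{0\}$ if $\ell=0$. Define
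$$Q\longrightarrow\mathbb R_+^k\times J,\qquad x\longmapsto\big(f(x),\ |x|-|\mu(f(x))|\big),\tag{12}$$
placing the last coordinate on the half-line belonging to the sheet of $x$. This is a proper continuous bijection, hence a homeomorphism. It is homogeneous, and it takes $Z$ to $\mathbb R_+^k\times\{0\}$. In particular, $\ell=0$ exactly when $m=2k$.

## 6. Isotropy groups

Let $S_0\subset G$ be the subgroup fixing every point over $Z$. For $x\in Q$, put $I(x)=\{1\le i\le k:f_i(x)=0\}$. Write $S_I=\prod_{i\in I}S_i$.

**Lemma 9.** *We have $G_x=S_{I(x)}$ for $x\notin Z$, and $G_x=S_0S_{I(x)}$ for $x\in Z$.*

*Proof.* The inclusions $\supset$ are clear. For the converse, suppose first that $f(x)>0$. Let $g\in G_x$, and let $E\subset Q$ be the image of $\operatorname{Fix}(g)$, a closed subcone.

We use the following consequence of (F1). If $\varphi|_E$ has a local maximum at $y$, and the lift of $\varphi$ to $C$ is semiconcave near $y$, then $d_y\varphi\le0$. Recall that distance functions are semiconcave away from their zero sets.

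For $b>0$, consider the concave function
$$\varphi=\min_{1\le i\le k}f_i/b_i-|\cdot|^2.$$
It is positive at small multiples of $x$ and tends to $-\infty$ at infinity. So its maximum on $E$ is attained at a point $y$ with $f(y)>0$. Then $d_y\varphi\le0$, so $y$ maximizes $\varphi$ on all of $Q$. This forces $y=\mu(\lambda b)$, where $\lambda=\min f_i(y)/b_i>0$. Hence $\mu(b)\in E$ for all $b>0$, and therefore $g\in S_0$.

Suppose also that $x\notin Z$. Apply Lemma 8 at $x$, choose a free point $y$ very near $x$, and put
$$\varphi=\min_{0\le i\le k+1}(f_i-f_i(y)).$$
A maximum point $y'$ of $\varphi$ on $E\cap B$ satisfies
$$-|xy|\le\varphi(x)\le\varphi(y')\le-\delta|yy'|.$$
So $y'$ is also near $x$, and $d_{y'}\varphi\le0$. Semiconcavity, with a constant independent of $y$, gives
$$0=\varphi(y)\le-\delta|yy'|+O(|yy'|^2).$$
Thus $y=y'\in E$, and $g=1$.

Finally, let $I=I(x)\ne\emptyset$. On $C/S_I$, the function $\min_{i\in I}f_i$ is concave and invariant, and it is not maximal at $x$. Its gradient curve provides points $x'$ arbitrarily near $x$, with $f(x')>0$ and $G_x\subset S_IG_{x'}$. Since $Z$ is closed, the cases already proved finish the argument. ∎

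**Lemma 10.** *Either $\ell\in\{0,2\}$ and $S_0$ is trivial, or $\ell=1$ and $S_0$ is trivial, of order two, or a circle.*

*Proof.* If $\ell=0$, then $Z=Q$, so $S_0$ is trivial by effectiveness.

Otherwise $\dim Q=k+1$. The set $Z\cap\{f>0\}$ has topological dimension $k$, so it contains a point $x$ as in (F4). Compare local homology with (12). Either $T_xQ=\mathbb R^{k+1}$ and $\ell=2$, or $T_xQ=\mathbb R^k\times\mathbb R_+$ and $\ell=1$.

By Lemmas 1 and 9, $T_xQ=K/S_0$, with $S_0$ acting effectively on a cone $K$. Lines through the apex of $K/S_0$ lift to pointwise fixed lines. Indeed, all lifts of two opposite directions are opposite, and a direction has at most one opposite.

If $\ell=2$, it follows that $S_0$ is trivial. If $\ell=1$, then $K=\mathbb R^k\times K'$, and $K'/S_0$ is a half-line. The abelian group $S_0$ acts effectively and transitively on the unit sphere of $K'$, so that sphere is homeomorphic to $S_0$. Thus $S_0$ is connected or has two elements. Corollary 3 gives $2\dim S_0\le\dim K'=\dim S_0+1$, so $\dim S_0\le1$. ∎

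## 7. The linear model

By Lemma 10, $J$ is $\{0\}$, $\mathbb R_+$ or $\mathbb R$. So (12) identifies $Q$ with a convex subset of a Euclidean space. By Lemmas 9 and 10, there are finitely many isotropy groups, and the action is free over the interior of this convex set.

**Lemma 11.** *The projection $C\to Q$ has a continuous section.*

*Proof.* Call an action *semifree* if each point is either free or fixed. There is a chain of closed subgroups
$$1=G_0\subset G_1\subset\dots\subset G_r=G$$
such that each $G_{j+1}/G_j$ acts semifreely on $C/G_j$. To build it, choose a circle $S$ and a finite subgroup $\Gamma\subset S$ containing all the finite isotropy groups of $S$. Reach $\Gamma$ by steps of prime order, which are automatically semifree. The step from $\Gamma$ to $S$ is semifree by the choice of $\Gamma$. Repeat with $G/S$ acting on $C/S$.

It suffices to lift a section $\sigma:Q\to C/G_{j+1}$ to $C/G_j$. Let $U\subset Q$ be the open set where $\sigma$ represents a free orbit of $G_{j+1}/G_j$. It contains the interior of the convex set $Q$, so it is star-shaped and hence contractible.

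A free action of a compact Lie group on a metric space is a principal bundle (Gleason's theorem; see [Br, II.5]). So $\sigma$ lifts over $U$. Outside $U$, each fibre is a single point, and there is only one possible lift. The combined lift is continuous at these points because the projection is proper. ∎

*Proof of the Theorem.* Choose a vector space $V$ and a group $O$ acting on it as follows.

| Case | $V$ | $O$ |
|---|---|---|
| $\ell=0$ | $0$ | $1$ |
| $\ell=2$ | $\mathbb R$ | $1$ |
| $\ell=1$, $S_0$ finite | $\mathbb R$ | $\{\pm1\}$ |
| $\ell=1$, $S_0$ a circle | $\mathbb C$ | $U(1)$ |

The group $\hat G=U(1)^k\times O$ acts linearly on $\mathbb C^k\times V$. Its orbit space is $\mathbb R_+^k\times J$, and the inclusion of that set is a section.

Define a surjective homomorphism $\psi:\hat G\to G$ by mapping the $i$-th circle onto $S_i$ and $O$ onto $S_0$. Let $H=\ker\psi$, and let $X'$ be the quotient of the unit sphere of $\mathbb C^k\times V$ by $H$. Then $G=\hat G/H$ acts on $X'$. Its isotropy groups are the images under $\psi$ of those of $\hat G$. These are exactly the groups in Lemma 9.

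Thus (12), followed by radial projection, identifies $X/G$ with $X'/G$ and preserves isotropy groups. Both orbit maps have sections. For either section $\sigma$, the map $(g,q)\mapsto g\sigma(q)$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. So both $X$ and $X'$ are equivariantly homeomorphic to
$$(G\times X/G)/\!\sim,\qquad(g,q)\sim(g',q)\iff g^{-1}g'\in G_q.$$

In the first three rows of the table, the sphere is $S^n$. There $\dim\hat G=k$, so $H$ is finite, and $\hat G$ centralizes the maximal torus $U(1)^k$ of $O(n+1)$.

In the last row, $n=2k$ and the sphere is $S^{n+1}$. There $\hat G$ is the maximal torus of $O(n+2)$, and $H$ has rank one.

In every case $\psi$ maps the maximal torus onto $G$, so the action is the induced one. ∎
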